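# A short proof that Cichoń's diagram can be separated with singular cov(𝒩)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardona, Mejía and Uribe-Zapata, extending work of Shelah, separated the left side of Cichoń's diagram with $\operatorname{cov}(\mathcal N)$ singular, even of countable cofinality. We give a short, complete proof of their theorem and remove one of its cardinal arithmetic hypotheses. We carry a single mean along the iteration, and extend it by the Hahn–Banach theorem using only first moments.

## 1. Introduction

Let $\mathcal N$ and $\mathcal M$ be the null and meager ideals, and let $\mathcal E$ be the $\sigma$-ideal generated by the closed null sets. A set of forcing conditions is *Fr-linked* if, for every sequence $(p_\ell)_{\ell<\omega}$ from it, some condition forces $p_\ell\in G$ for infinitely many $\ell$. A forcing is *$\kappa$-Fr-Knaster* if every set of $\kappa$ conditions has an Fr-linked subset of size $\kappa$.

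**Theorem.** *Let $\theta\le\kappa$ be uncountable regular cardinals. Let $\kappa\le\lambda\le\chi=\chi^{\aleph_0}$, with $\operatorname{cof}([\chi]^{<\nu})=\chi$ for $\nu\in\{\theta,\kappa,\lambda\}$. Assume that either $\kappa=\lambda$, or $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$. Then some $\kappa$-Fr-Knaster ccc forcing forces*
$$\operatorname{add}(\mathcal N)=\theta,\qquad \operatorname{add}(\mathcal M)=\mathfrak b=\operatorname{non}(\mathcal E)=\kappa,\qquad \operatorname{cov}(\mathcal N)=\lambda,\qquad \operatorname{cov}(\mathcal M)=\mathfrak c=\chi,$$
*and $\operatorname{non}(\mathcal M)\in\{\lambda,\lambda^+\}$. The last value is $\lambda$ if $\lambda$ is regular, and $\lambda^+$ if $\operatorname{cf}\lambda<\kappa$.*

### Previous results

Shelah [Sh] proved that $\operatorname{cov}(\mathcal N)$ can have countable cofinality, by building a family of finitely additive measures along an iteration of partial random forcing. Bartoszyński [Ba] gave an exposition, and the method was developed further in [KST] and [U].

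The Theorem is the main result of Cardona, Mejía and Uribe-Zapata [CMU, Theorems G and H; in full, Theorems 11.3 and 11.4]. When $\kappa<\lambda$, they also assume one of the following: $\chi\le2^\mu$ for some $\mu<\lambda$, or $2^{\aleph_0}<\kappa$, or $2^{<\kappa}<\lambda$. I know of no simpler proof in the literature.

Their limit step uses Kelley's theorem, probability trees, a comparison with the binomial distribution, and Chebyshev's inequality. Their step for random forcing rests on a second argument with probability trees and variances, which occupies the separate paper [MU]. They also need the Engelking–Karłowicz theorem and the preservation theory of good forcings.

### What is new

The proof below uses none of these tools. There are three changes.

1. **First moments suffice.** In [CMU], the limit step makes a frequency large on a set of measure one. We ask only that its mean be large. By Hahn–Banach, it is then enough to check one linear combination at a time. This reduces to the fact that a function with nonnegative integral is nonnegative on a nonnull set. The same extension criterion handles random forcing, with no separate amalgamation of measures.
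2. **One mean suffices.** It follows a generic "guardrail", added by an auxiliary $\sigma$-closed forcing. This removes the extra hypothesis of [CMU].
3. **One lemma about Cohen reals** (Lemma 7) underlies all the upper bounds.

Several ideas are borrowed. The overall plan and the arguments of Section 6 are Shelah's [Sh], and the argument for $\operatorname{non}(\mathcal E)$ follows [CMU]. Guardrails come from [GMS, GKS]. Borrowing ultrafilters or measures from a $\sigma$-closed extension comes from [GKS, CMU], where that extension serves to make the Engelking–Karłowicz theorem applicable. Extending a measure to a random extension by a Radon–Nikodym derivative goes back to Solovay [So]; compare also [Ba].

The appendix, which the Theorem does not need, gives a short proof of the measure-one limit lemma of [CMU] for arbitrary iterands.

### Standard facts

Besides the basic theory of finite support iterations, we use the following.

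* $\operatorname{cov}(\mathcal N)\le\operatorname{non}(\mathcal M)$ and $\operatorname{add}(\mathcal M)=\min\{\mathfrak b,\operatorname{cov}(\mathcal M)\}\le\operatorname{cf}(\operatorname{non}(\mathcal M))$ [BJ]. Also $\operatorname{add}(\mathcal M)=\operatorname{add}(\mathcal E)\le\operatorname{non}(\mathcal E)$ [BS].
* A *slalom* is a sequence $S$ with $S(n)\in[\omega]^{\le n}$. It *captures* $x\in\omega^\omega$ if $x(n)\in S(n)$ for almost all $n$. The least size of a family captured by no single slalom is $\operatorname{add}(\mathcal N)$. The $\sigma$-linked localization forcing adds a slalom capturing all old reals [BJ].
* The forcing of countable partial functions from any set into $\kappa$ is $\sigma$-closed, and its antichains have size at most $\kappa^{\aleph_0}$. A ccc forcing remains ccc after $\sigma$-closed forcing (Easton's lemma).
* If $\Theta$ is a large regular cardinal and $P\in N\prec\mathcal H(\Theta)$, then $N[G]\prec\mathcal H(\Theta)^{V[G]}$ for every $P$-generic $G$.

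Write $\lambda^*$ for the least regular cardinal $\ge\lambda$. The hypotheses imply $\operatorname{cf}\chi\ge\lambda$, so $\lambda^*\le\chi$. Indeed, suppose that $\operatorname{cf}\chi<\lambda$, and write $\chi$ as the supremum of infinite cardinals $\chi_j<\chi$ for $j<\operatorname{cf}\chi$. Given $\{A_\xi:\xi<\chi\}\subseteq[\chi]^{<\lambda}$, choose $x_j$ outside every $A_\xi$ with $\xi<\chi_j$ and $|A_\xi|\le\chi_j$. Then no $A_\xi$ contains all the $x_j$, so the family is not cofinal.

## 2. The forcing

We define a finite support iteration $(P_\alpha,\dot Q_\alpha)$ of length $\pi=\chi+\chi$, with limit $P$. Write $V_\alpha=V[G_\alpha]$, and write $G(\alpha)$ for the generic filter on $Q_\alpha$. A condition is a finite partial function $p$ with $p(\alpha)\in\Gamma_\alpha$, where the sets of names $\Gamma_\alpha$ are specified below.

For $\alpha<\chi$, let $Q_\alpha=\Gamma_\alpha=\omega^{<\omega}$. This adds a Cohen real $c_\alpha\in\omega^\omega$.

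Each later stage has one of three types:

| forcing $\mathbb S$ | size bound |
|---|---|
| localization forcing | $\theta$ |
| Hechler forcing | $\kappa$ |
| random forcing (codes for nonnull Borel subsets of $2^\omega$) | $\lambda$ |

At such a stage choose $N_\alpha\prec\mathcal H(\Theta)$, for a large regular $\Theta$, with $P_\alpha\in N_\alpha$ and $|N_\alpha|$ less than the size bound. Let $\Gamma_\alpha$ be the set of $P_\alpha$-names in $N_\alpha$ that are forced to be conditions of $\mathbb S$. Thus
$$Q_\alpha=\mathbb S^{V_\alpha}\cap N_\alpha[G_\alpha].$$
By elementarity, $Q_\alpha$ is ccc and $G(\alpha)$ is $\mathbb S$-generic over $N_\alpha[G_\alpha]$.

Let $R$ be the forcing of countable partial functions from $\pi$ to $\kappa$. It is auxiliary: the final model is $V[G]$. In Section 4 we define an $(R\times P_\alpha)$-name $\dot m_\alpha$ using only the stages below $\alpha$, and we run that recursion together with this one. **If $\kappa<\lambda$, we require at each random stage that**
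$$N_\alpha^{\,\omega}\subseteq N_\alpha,\qquad \kappa+1\subseteq N_\alpha,\qquad R,\dot m_\alpha\in N_\alpha. \tag{1}$$
Since $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$, such an $N_\alpha$ can include any given set of size less than $\lambda$.

Each $P_\beta$ is ccc and has size at most $\chi$, so it has at most $\chi$ nice names for reals. Recall that $\operatorname{cof}([\chi]^{<\nu})=\chi$ for each size bound $\nu$, and that $\operatorname{cf}\pi\ge\lambda$. The usual bookkeeping therefore arranges the following: for each type, with size bound $\nu$, every set of fewer than $\nu$ nice $P$-names for reals is included in $N_\alpha$ at some stage $\alpha$ of that type. Hence $P$ forces
$$\operatorname{add}(\mathcal N)\ge\theta,\qquad\mathfrak b\ge\kappa,\qquad\operatorname{cov}(\mathcal N)\ge\lambda,\qquad\mathfrak c=\chi. \tag{2}$$

## 3. Cells and uniform sequences

A *cell at $\alpha$* is a set $C\subseteq\Gamma_\alpha$, together with a number $\varepsilon(C)$ called its *loss*, of one of the following kinds.

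1. A singleton. The loss is $0$.
2. At a Hechler stage, the set of names forced to have a given stem $s$. The loss is $0$.
3. At a random stage, the set of names $\dot b$ forced to satisfy $\operatorname{Leb}(\dot b\cap[s])\ge(1-\varepsilon)\operatorname{Leb}[s]$, for a given $s\in2^{<\omega}$ and a given rational $\varepsilon\in(0,1)$. The loss is $\varepsilon$.

The *gain* of $q\in C$ is the name
$$X(C,q)=\varepsilon(C)-\mathbf 1[q\notin G(\alpha)].$$

**Lemma 1.** *Fix one cell at each stage in a finite set $u$. If $Y$ is a finite linear combination of gains from these cells, with positive rational coefficients, then some condition with domain $u$ forces $Y\ge0$.*

*Proof.* We treat each $\alpha\in u$ separately, working in $V_\alpha$. For a cell of kind 1 or 2, take a common extension of the conditions involved.

For kind 3, let the conditions be $b_j$, with coefficients $w_j$. The function $\sum_jw_j(\varepsilon-\mathbf 1_{2^\omega\setminus b_j})$ has nonnegative integral over $[s]$. So it is nonnegative on some nonnull atom of the finite algebra generated by the $b_j$. Take that atom.

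In each case the chosen condition forces the part of $Y$ at $\alpha$ to be nonnegative. By the maximal principle and elementarity, $\Gamma_\alpha$ contains a name for such a condition. ∎

Let $\nu\ge\theta$ be regular. The *$\nu$-cells* at $\alpha$ are the singletons if $|\Gamma_\alpha|<\nu$, and the cells of kind 2 or 3 otherwise. There are fewer than $\nu$ of them at each stage. All $\lambda^*$-cells are singletons. All $\kappa$-cells are singletons, except possibly at random stages satisfying (1).

An infinite sequence of conditions $(p_\xi)$ is *$\nu$-uniform* if the following hold.

* The domains have the same size and form a $\Delta$-system. For each $j$, the $j$-th element of $\operatorname{dom}p_\xi$ is either constant or strictly increasing in $\xi$.
* There are $\nu$-cells $C_\alpha$, independent of $\xi$, such that $p_\xi(\alpha)\in C_\alpha$ for all $\alpha\in\operatorname{dom}p_\xi$, and $\sum_{\alpha\in\operatorname{dom}p_\xi}\varepsilon(C_\alpha)\le1/3$.

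A condition is in $G$ exactly when all its entries are in the respective filters $G(\alpha)$. So a uniform sequence satisfies
$$\mathbf 1[p_\xi\in G]\ \ge\ \tfrac23+\sum_{\alpha\in\operatorname{dom}p_\xi}X(C_\alpha,p_\xi(\alpha)). \tag{3}$$

**Lemma 2.** *Any sequence of $\nu$ conditions becomes $\nu$-uniform after extending its terms and passing to a subsequence of length $\nu$.*

*Proof.* We first show, by induction on $\beta$, that for every $\eta>0$ each $p\in P_\beta$ has an extension in $P_\beta$ whose entries lie in $\nu$-cells of total loss at most $\eta$. Only the case $\beta=\alpha+1$ with $\alpha\in\operatorname{dom}p$ needs an argument.

If $|\Gamma_\alpha|<\nu$, keep $p(\alpha)$. Otherwise extend $p{\restriction}\alpha$ to decide the Hechler stem $s$ of $p(\alpha)$, or, by the Lebesgue density theorem, a cylinder $[s]$ in which $p(\alpha)$ has relative measure at least $1-\varepsilon$. Here $\varepsilon\le\eta/2$ is a fixed rational in $(0,1)$. Replace $p(\alpha)$ by the name that equals it when it has this property, and otherwise equals a fixed condition with the property. This name lies in the corresponding cell. Now apply the induction hypothesis below $\alpha$ with $\eta/2$.

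Extend the given conditions in this way, with $\eta=1/3$. By the $\Delta$-system lemma and the regularity of $\nu$, we may assume that the domains have equal size and form a $\Delta$-system, and that the root always occupies the same positions and has the same cells. Finally, an injective $\nu$-sequence of ordinals has an increasing subsequence of length $\nu$. Apply this to each position outside the root. ∎

## 4. The mean

Let $L$ be a $\mathbb Q$-linear subspace of $\ell^\infty$ containing the eventually constant rational sequences. A *mean* on $L$ is an additive map $m:L\to\mathbb R$ with $m(h)\le\limsup_kh(k)$ for all $h\in L$. Then also $m(h)\ge\liminf_k h(k)$, so $m$ is monotone. If $L=\ell^\infty$, then $m$ is $\mathbb R$-linear by continuity. Inequalities between sequences are meant pointwise.

**Lemma 3.** *Let $m$ be a mean on $L$, and let $K\subseteq\ell^\infty$ contain $0$ and be closed under addition. Suppose that $m(h)\ge0$ whenever $h\in L$, $f\in K$ and $h\ge f$. Then $m$ extends to a mean on $\ell^\infty$ that is nonnegative on $K$.*

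*Proof.* For $x\in\ell^\infty$ put
$$\rho(x)=\inf\{m(h):h\in L,\ h\ge x+tf\text{ for some }f\in K\text{ and rational }t>0\}.$$
The hypothesis gives $\rho(0)=0$. Adding rational constants to $h$ gives $\rho(x)\le\rho(y)+\|x-y\|_\infty$, so $\rho$ is finite and continuous. It is subadditive and homogeneous for positive rationals, hence sublinear. By Hahn–Banach there is a linear functional $m'\le\rho$.

We have $m'(x)\le\rho(x)\le\limsup_k x(k)$, so $m'$ is a mean. For $h\in L$ we have $m'(\pm h)\le m(\pm h)$, so $m'$ extends $m$. For $f\in K$ we have $m'(-f)\le\rho(-f)\le0$. ∎

Let $H\times G$ be generic for $R\times P$, and put $W_\alpha=V[H][G_\alpha]$. By the product lemma, $G(\alpha)$ is $Q_\alpha$-generic over $W_\alpha$.

**Lemma 4.** *If (1) holds, then $N_\alpha[H\times G_\alpha]$ and $N_\alpha[G_\alpha]$ have the same reals.*

*Proof.* Let $\dot x\in N_\alpha$ be an $(R\times P_\alpha)$-name for a real. The forcing $P_\alpha$ is ccc in $V[H]$, so its nice names for reals there are countable, and hence belong to $V$. Thus the set of $g\in R$ such that $(g,\emptyset)\Vdash\dot x=\dot y$ for some $P_\alpha$-name $\dot y$ is dense.

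Take a maximal antichain $A\in N_\alpha$ of such $g$. Since $|A|\le\kappa^{\aleph_0}$ and $\kappa^\omega\subseteq N_\alpha$, we have $A\subseteq N_\alpha$. For the $g\in A\cap H$, elementarity gives a corresponding $\dot y\in N_\alpha$. ∎

At each stage $\alpha$, enumerate the $\kappa$-cells by the ordinals below $\kappa$, allowing repetitions. We say that $H$ *selects* the cell with index $(\bigcup H)(\alpha)$.

A *column* is an object of $V$ consisting of

* a sequence $(\alpha_\ell,C_\ell,q_\ell)_{\ell<\omega}$, where $C_\ell$ is a $\kappa$-cell at $\alpha_\ell$ and $q_\ell\in C_\ell$, and
* a partition $(I_k)_{k<\omega}$ of $\omega$ into consecutive nonempty finite intervals.

Its *average gain* is the bounded sequence
$$f(k)=\frac1{|I_k|}\sum_{\ell\in I_k}X(C_\ell,q_\ell).$$
The column is *constant at $\alpha$* if all the $C_\ell$ are the same cell at $\alpha$. It *follows $H$ up to $\delta$* if the $\alpha_\ell$ increase strictly with supremum $\delta$ and $H$ selects every $C_\ell$.

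**Lemma 5.** *There are $(R\times P_\alpha)$-names $\dot m_\alpha$ $(\alpha\le\pi)$, each defined from the stages below $\alpha$, for an increasing chain of means $m_\alpha$ on $\ell^\infty\cap W_\alpha$, such that the following are forced for every column with average gain $f$.*

* **(M1)** *If the column is constant at $\alpha$, then some condition of $Q_\alpha$ forces $m_{\alpha+1}(f)\ge0$ over $W_\alpha$.*
* **(M2)** *If the column follows $H$ up to $\delta$, then $m_\delta(f)\ge0$.*

*Proof.* Let $m_0$ be any mean, for example an ultrafilter limit. At each step we show that a suitable extension exists, and name it by the maximal principle.

*Limit step $\delta$.* In $W_\delta$, apply Lemma 3 to $m=\bigcup_{\gamma<\delta}m_\gamma$. Let $K$ consist of the finite sums of average gains of columns that follow $H$ up to $\delta$.

To check the hypothesis, suppose that $h\in\operatorname{dom}m$, $f\in K$ and $h\ge f$. Choose $\gamma<\delta$, a $P_\gamma$-name $\dot h\in V[H]$ for $h$, and $p\in G_\gamma$ such that $p\Vdash_{P_\delta}\dot h\ge\dot f$ over $V[H]$. Here $\dot f$ is the natural name for $f$.

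For all large $k$, the name $\dot f(k)$ is a positive rational combination of gains at stages in $[\gamma,\delta)$. At each stage only the cell selected by $H$ occurs. By Lemma 1, some $q$ with domain contained in $[\gamma,\delta)$ forces $\dot f(k)\ge0$. If $h(k)<0$, then some $p'\le p$ in $G_\gamma$ forces this, and $p'\cup q$ forces a contradiction. So $h(k)\ge0$ for all large $k$, and $m(h)\ge0$.

*Successor step, singleton cells.* Take any extension, using Lemma 3 with $K=\{0\}$. For a constant column, the unique member of its cell forces $f=0$.

*Successor step, cells of kind 3.* Here (1) holds. Put $M=N_\alpha[G_\alpha]$, and let $r$ be the random real over $M$ added at $\alpha$. For Borel sets $b$ coded in $M$, we have $r\in b$ if and only if $b\in G(\alpha)$.

In $W_\alpha$, let $\Psi$ be the set of uniformly bounded sequences $(\psi_k)$ of simple Borel functions, each coded in $M$, such that
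$$m_\alpha\Big(k\mapsto\int_b\psi_k\Big)\ge0\quad\text{for every Borel set }b.$$
In $W_{\alpha+1}$, apply Lemma 3 to $m_\alpha$ and $K=\{(\psi_k(r))_k:(\psi_k)\in\Psi\}$.

To check the hypothesis, suppose that $h\in\ell^\infty\cap W_\alpha$ and that $b\in Q_\alpha$ forces $h(k)\ge\psi_k(r)$ for all $k$. Then $\psi_k\le h(k)$ almost everywhere on $b$. Otherwise $b$ would meet a level set of $\psi_k$ in a condition forcing the opposite. So $h(k)\operatorname{Leb}(b)\ge\int_b\psi_k$ for all $k$, which gives $m_\alpha(h)\ge0$. This defines $m_{\alpha+1}$.

It remains to verify (M1). Take a column constant at $\alpha$, whose cell has parameters $s,\varepsilon$ and whose conditions evaluate to $b_\ell$. Put
$$\varphi_k=\frac1{|I_k|}\sum_{\ell\in I_k}\mathbf 1_{b_\ell},\qquad\text{so that}\qquad f(k)=\varphi_k(r)-(1-\varepsilon).$$
Since $N_\alpha$ is closed under $\omega$-sequences, $(\varphi_k)_k$ is coded in $M$.

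In $W_\alpha$, the function $\sigma(b)=m_\alpha(k\mapsto\int_b\varphi_k)$ is finitely additive on the Borel sets, and $0\le\sigma\le\operatorname{Leb}$. Hence it is countably additive and has a Radon–Nikodym derivative. As $\sigma[s]\ge(1-\varepsilon)\operatorname{Leb}[s]$, the derivative is at least $1-\varepsilon$ on a nonnull set. So there is a nonnull Borel set $a$ with
$$\sigma(b)\ge(1-\varepsilon)\operatorname{Leb}(b)\quad\text{for all Borel }b\subseteq a. \tag{4}$$
The elementary submodel $N_\alpha[H\times G_\alpha]$ contains $m_\alpha$ and $(\varphi_k)_k$, so it contains a code for such an $a$. By Lemma 4 this code is in $M$, so $a\in Q_\alpha$.

By (4), the functions $\psi_k=\mathbf 1_a\cdot(\varphi_k-(1-\varepsilon))$ form a sequence in $\Psi$. The condition $a$ forces $f=(\psi_k(r))_k\in K$, and therefore forces $m_{\alpha+1}(f)\ge0$. ∎

The next lemma is our only use of $R$ and of the means.

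**Lemma 6.** *Let $(p_\ell)_{\ell<\omega}$ be $\kappa$-uniform and let $(I_k)$ be an interval partition of $\omega$. Then some $q\in P$ forces that, for infinitely many $k$, more than half of the $\ell\in I_k$ satisfy $p_\ell\in G$.*

*Proof.* For each position $j$, the $j$-th entries of the $p_\ell$ form a column, with average gain $f_j$. Only countably many stages occur, so some $g\in R$ forces that $H$ selects all the cells involved. By (M2), $(g,\emptyset)$ forces $m_\pi(f_j)\ge0$ for each position outside the root.

Now go through the root in increasing order. At a root stage $\alpha$, extend the current condition within $R\times P_\alpha$ to decide a member of $\Gamma_\alpha$ naming a witness for (M1), and append that name at $\alpha$. We obtain $(g',q)\le(g,\emptyset)$ forcing $m_\pi(f_j)\ge0$ for all $j$.

Let $F(k)$ be the proportion of $\ell\in I_k$ with $p_\ell\in G$. By (3), $F\ge\frac23+\sum_jf_j$. So $(g',q)$ forces
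$$\limsup_kF(k)\ge m_\pi(F)\ge\tfrac23.$$
The statement $\limsup_k F(k)\ge\frac23$ depends only on $G$, so $q$ forces it over $V$. ∎

It follows that **$P$ is $\kappa$-Fr-Knaster**. By Lemma 2, among any $\kappa$ conditions there are $\kappa$ whose extensions form a $\kappa$-uniform sequence. Any $\omega$-sequence of their indices has a constant or a strictly increasing subsequence. The first case is trivial, and in the second we apply Lemma 6 with $I_k=\{k\}$.

## 5. The Cohen reals

For $E\subseteq\chi$ in $V[G]$, let $T(E)=\{c_i{\restriction}n:i\in E,\ n<\omega\}$.

**Lemma 7.** *The following hold in $V[G]$.*

* **(a)** *If $|E|\ge\lambda^*$, then $T(E)$ contains all extensions of some $s\in\omega^{<\omega}$.*
* **(b)** *If $|E|\ge\theta$, then there are arbitrarily long $s$ with more than $|s|$ immediate successors in $T(E)$.*
* **(c)** *Suppose that a family in $V$ assigns to each $s\in\omega^{<\omega}$ and $k<\omega$ a nonempty finite set $F_k(s)$ of extensions of $s$. If $|E|\ge\kappa$, then there are arbitrarily long $s$ such that, for infinitely many $k$, more than half of $F_k(s)$ lies in $T(E)$.*

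*Proof.* Let $\nu$ be $\lambda^*$, $\theta$ or $\kappa$ respectively. Let $p\Vdash|\dot E|\ge\nu$ and let $n<\omega$. For $\xi<\nu$, choose distinct $i_\xi<\chi$ and conditions $p_\xi\le p$ with $p_\xi\Vdash i_\xi\in\dot E$ and $|p_\xi(i_\xi)|\ge n$.

By Lemma 2 and further thinning, we may assume that the sequence is $\nu$-uniform, that no $i_\xi$ is in the root, and that all $p_\xi(i_\xi)$ equal one $s$. Keep the first $\omega$ terms.

Given any $t_\ell\supseteq s$, let $p'_\ell$ be $p_\ell$ with its entry at $i_\ell$ replaced by $t_\ell$. Then $(p'_\ell)$ is still $\nu$-uniform, $p'_\ell\le p$, and $p'_\ell\Vdash t_\ell\in T(\dot E)$. In each case we find a condition $q$ forcing the conclusion for this $s$. It also forces some $p'_\ell$ into $G$, so it is compatible with $p$. By density this suffices.

(a) Let $(t_\ell)$ list each extension of $s$ infinitely often. All cells are singletons, so the $p'_\ell$ have a common restriction $q$ to the root. Any $q'\le q$ is compatible with all but finitely many $p'_\ell$, since their domains outside the root are pairwise disjoint. So $q$ forces every extension of $s$ into $T(\dot E)$.

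(b) Let $t_\ell=s^\frown\ell$. Apply Lemma 1 to the sum of the gains of all entries of the $p'_\ell$ with $\ell<3(|s|+1)$. By (3), the resulting $q$ forces at least $2(|s|+1)$ of these conditions into $G$.

(c) Choose intervals with $|I_k|=|F_k(s)|$, let $(t_\ell)_{\ell\in I_k}$ list $F_k(s)$, and apply Lemma 6. ∎

From now on we work in $V[G]$.

**Category.** By (a), a nowhere dense set contains $c_i$ for fewer than $\lambda^*$ indices $i$. Since $\lambda^*$ is regular and uncountable, the same holds for a meager set. Thus $\operatorname{non}(\mathcal M)\le\lambda^*$. Also, $\chi$ is not a union of fewer than $\chi$ sets of size less than $\lambda^*$. So $\operatorname{cov}(\mathcal M)=\chi=\mathfrak c$, and therefore $\operatorname{add}(\mathcal M)=\mathfrak b$.

**Additivity of measure.** For a slalom $S$ and $n<\omega$, part (b) shows that fewer than $\theta$ indices $i$ satisfy $c_i(j)\in S(j)$ for all $j\ge n$. So no slalom captures all of $\{c_i:i<\theta\}$. With (2), this gives $\operatorname{add}(\mathcal N)=\theta$.

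**Closed null sets.** Let a bar denote coordinatewise reduction modulo $2$. Suppose that a closed set $Z\subseteq2^\omega$ contains $\bar c_i$ for $\kappa$ many $i$. Apply (c) with $F_k(s)=\{s^\frown t:t\in2^k\}$. For some $s$ and infinitely many $k$, more than half of the cylinders $[\bar s^\frown t]$ with $t\in2^k$ meet $Z$. Since $Z$ is closed, $\operatorname{Leb}(Z)\ge2^{-|s|-1}$.

Hence $\{\bar c_i:i<\kappa\}\notin\mathcal E$, and
$$\kappa\le\mathfrak b=\operatorname{add}(\mathcal M)\le\operatorname{non}(\mathcal E)\le\kappa.$$

**Uniformity of category.** We now have
$$\lambda\le\operatorname{cov}(\mathcal N)\le\operatorname{non}(\mathcal M)\le\lambda^*\le\lambda^+.$$
If $\lambda$ is regular, this gives $\operatorname{cov}(\mathcal N)=\operatorname{non}(\mathcal M)=\lambda$. If $\operatorname{cf}\lambda<\kappa$, then $\operatorname{non}(\mathcal M)=\lambda^+$, because $\kappa=\operatorname{add}(\mathcal M)\le\operatorname{cf}(\operatorname{non}(\mathcal M))$.

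It remains to prove $\operatorname{cov}(\mathcal N)\le\lambda$ when $\lambda$ is singular. In that case $\kappa<\lambda$.

## 6. Covering the reals by λ null sets

For each $n$, fix in $V$ an injective enumeration $(U_{n,j})_{j<\omega}$ of the clopen subsets of $2^\omega$ of measure $2^{-n-1}$. For $i<\lambda$ put
$$Z_{i,n}=2^\omega\setminus\bigcup_{e\ge n}U_{e,c_i(e)},\qquad A_i=2^\omega\setminus\bigcup_{n<\omega}Z_{i,n}.$$
Each $Z_{i,n}$ is closed, and each $A_i$ is null by the Borel–Cantelli lemma.

**Lemma 8.** *If $E\subseteq\lambda$, $|E|\ge\kappa$ and $n<\omega$, then $Z=\bigcap_{i\in E}Z_{i,n}$ is finite.*

*Proof.* Let $F_k(s)$ consist of those $s^\frown j$ for which $U_{|s|,j}$ is a union of cylinders of length $|s|+1+k$. Take $s$ with $|s|\ge n$ as in Lemma 7(c). If $s^\frown j\in T(E)$, then $U_{|s|,j}$ misses $Z$. So for infinitely many $k$, more than half of the clopen sets indexed by $F_k(s)$ miss $Z$.

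Suppose that $Z$ contains $d$ distinct points. For large $k$ they lie in distinct cylinders of length $|s|+1+k$. The sets indexed by $F_k(s)$ are exactly the unions of $2^k$ such cylinders. The proportion of them that miss all $d$ points is at most $(1-2^{-|s|-1})^d$. This number must exceed $1/2$, which bounds $d$. ∎

**Lemma 9.** *If $\kappa<\lambda$, then the sets $A_i$ $(i<\lambda)$ cover $2^\omega$.*

*Proof.* Suppose that $x$ lies in no $A_i$. Let $\gamma\ge\chi$ be least with $x\in V_\gamma$.

A real in $V_\chi$ depends on countably many of the Cohen reals, and by genericity it lies in $A_i$ for every other index $i<\lambda$. So $\gamma>\chi$. No new reals appear at stages of uncountable cofinality, so $\gamma$ is a successor or has countable cofinality.

Fix a $P_\gamma$-name $\dot x$ for $x$. For each $i<\lambda$, choose $n_i<\omega$ and $p_i\in G_\gamma$ forcing $\dot x\in\dot Z_{i,n_i}$. Since $\kappa<\lambda$, any partition of $\lambda$ into fewer than $\lambda$ pieces has a piece of size at least $\kappa$.

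* If $\operatorname{cf}\gamma=\omega$, there are $n$ and $\beta\in[\chi,\gamma)$ such that $n_i=n$ and $p_i\in P_\beta$ for at least $\kappa$ many $i$. Put $q=\emptyset$.
* If $\gamma=\beta+1$, use $|\Gamma_\beta|<\lambda$. There are $n$ and $q$ such that $n_i=n$ and $p_i{\restriction}\{\beta\}=q$ for at least $\kappa$ many $i$.

In both cases the set
$$E=\{i<\lambda:\ p\cup q\Vdash\dot x\in\dot Z_{i,n}\text{ for some }p\in G_\beta\}$$
belongs to $V_\beta$ and has size at least $\kappa$. The closed set $Z=\bigcap_{i\in E}Z_{i,n}$ is coded in $V_\beta$. It contains $x$, because $p\cup q\in G_\gamma$ for all $p\in G_\beta$.

By Lemma 8, $Z$ is finite in $V[G]$, so $Z\cap[t]=\{x\}$ for some cylinder $[t]$. Nonemptiness of a closed subset of $2^\omega$ is absolute, by compactness. So $Z\cap[t]$ has a point in $V_\beta$. Thus $x\in V_\beta$, contradicting the choice of $\gamma$. ∎

Hence $\operatorname{cov}(\mathcal N)=\lambda$, and the Theorem is proved. ∎

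## Appendix. The measure-one limit lemma

The Theorem does not need the abstract framework of [CMU]. However, the hardest step of that framework, Main Lemma 7.17, which yields their extension theorem at limit stages, also follows quickly from first moments. We use the potential function from Blackwell's approachability theorem [Bl].

Consider any finite support iteration $(P_\alpha,\dot Q_\alpha)$ of limit length $\delta$, with the following data.

* Pairwise disjoint nonempty finite sets $I_k$, for $k$ in a set $\Omega$.
* $P_\alpha$-names for an increasing chain of finitely additive probability measures $\Xi_\alpha$ on $\mathcal P(\Omega)\cap V_\alpha$, for $\alpha<\delta$, with $\Xi_0\{k:|I_k|=n\}=0$ for all $n$.
* Rationals $\varepsilon_\alpha\in[0,1)$ and names $\dot C_\alpha\subseteq\dot Q_\alpha$ forced to have intersection number at least $1-\varepsilon_\alpha$. That is, among any $n$ members of $\dot C_\alpha$, with repetitions allowed, at least $(1-\varepsilon_\alpha)n$ have a common extension.

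Call a ground model family $(\beta_\ell,\dot q_\ell)$, indexed by $\bigcup_k I_k$, *admissible with loss $\varepsilon$* if it satisfies two conditions. First, $\Vdash\dot q_\ell\in\dot C_{\beta_\ell}$ and $\varepsilon_{\beta_\ell}=\varepsilon$ for all $\ell$. Second, for each $\gamma<\delta$ and $\Xi_0$-almost all $k$, the stages $\beta_\ell$ $(\ell\in I_k)$ are distinct and at least $\gamma$.

**Proposition.** *In $V_\delta$, the measure $\bigcup_{\alpha<\delta}\Xi_\alpha$ extends to a finitely additive measure on $\mathcal P(\Omega)$ giving measure one to*
$$\{k:\ q_\ell\in G(\beta_\ell)\text{ for at least }(1-\varepsilon-\eta)|I_k|\text{ many }\ell\in I_k\}$$
*for every admissible family with loss $\varepsilon$ and every $\eta>0$. If all the $\Xi_\alpha$ are two-valued, the extension can be taken two-valued.*

*Proof.* Call a set *old* if it lies in some $V_\alpha$ with $\alpha<\delta$. It suffices to show that each finite intersection $A$ of the displayed sets meets each old set of positive measure. Indeed, any set that agrees with an old set on such an $A$ can then be given the measure of that old set. This is a well-defined finitely additive measure on an algebra. It extends to $\mathcal P(\Omega)$ by Hahn–Banach, or by the ultrafilter theorem in the two-valued case.

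So fix $d$ admissible families, a rational $\eta>0$, and $p\in P_\gamma$ forcing that a $P_\gamma$-name $\dot a$ has positive measure. Extend $p$ in $P_\gamma$ to force some $k$ into $\dot a$, where $n=|I_k|\ge d/\eta^2$ and each family has distinct stages $\ge\gamma$ on $I_k$.

Go through all these stages in increasing order, extending $p$ and updating rational numbers $D_i$ $(i<d)$, initially $0$. At stage $\beta$, let $J$ be the set of families having an entry at $\beta$ with index in $I_k$, and put $w_i=\max(D_i,0)$.

Apply the intersection number to these entries, repeated in proportion to the $w_i$. This gives an extension of $p$ in $P_{\beta+1}$ and a set $J'\subseteq J$ whose entries it forces into $G(\beta)$, with
$$\sum_{i\in J'}w_i\ge(1-\varepsilon_\beta)\sum_{i\in J}w_i.$$
If all these weights vanish, take $J'=\emptyset$. For $i\in J$, add $e_i=\mathbf 1[i\notin J']-\varepsilon_\beta$ to $D_i$. We have
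$$\sum_{i\in J}w_ie_i\le0\qquad\text{and}\qquad\max(D_i+e_i,0)^2\le w_i^2+2w_ie_i+1,$$
where $D_i$ denotes the value before the update. So $\sum_{i<d}\max(D_i,0)^2$ grows by at most $|J|$.

At the end this sum is at most $dn$, so each $D_i\le\sqrt{dn}\le\eta n$. Thus, for each family, with loss $\varepsilon$ say, the final condition forces all but at most $(\varepsilon+\eta)n$ of its entries on $I_k$ into the generic filter. It therefore forces $k$ into $\dot a$ and into all $d$ displayed sets. ∎
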